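# A short proof of the excluded-minor characterization of signed graphs with ν ≤ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arav, Hall, Li and van der Holst proved that a signed graph has signed Colin de Verdière parameter $\nu\le 2$ if and only if it has no $K_4^o$ or $K_3^=$ minor. We give a short, self-contained proof. A dimension count in the real cycle space yields a "winding number" that is $0$ on even cycles and $\pm1$ on odd cycles. One shortest-path computation then folds any nullspace representation into the plane, and the Strong Arnold Property shows that it was planar already. No structure theorem is used.

## 1. Introduction

A *signed graph* $H$ is a finite loopless graph $(V,E)$, with parallel edges allowed, in which each edge $e$ is *even* ($\sigma_e=1$) or *odd* ($\sigma_e=-1$). The parity of a path or cycle is the parity of its number of odd edges. Two parallel edges form a cycle, called a *digon*. *Re-signing* changes the parity of every edge in a cut, which preserves the parities of cycles. A *minor* is obtained by deleting edges and vertices, re-signing, and contracting even edges, with loops discarded.

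The signed graph $K_4^o$ is $K_4$ with all edges odd. The signed graph $K_3^=$ has three vertices, each pair joined by one even and one odd edge.

Let $S(H)$ be the set of real symmetric $V\times V$ matrices $A$ such that, for $u\ne v$:

- $A_{uv}=0$ if $u,v$ are nonadjacent;
- $A_{uv}<0$ if they are adjacent and joined only by even edges;
- $A_{uv}>0$ if they are adjacent and joined only by odd edges.

Such a matrix has the *Strong Arnold Property* (SAP) if $X=0$ is the only symmetric matrix that satisfies $AX=0$ and vanishes on the diagonal and on all adjacent pairs. The parameter $\nu(H)$, introduced in [1], is the largest nullity of a positive semidefinite (psd) matrix in $S(H)$ with the SAP.

Fix a reference orientation of the edges. Identify a path or cycle $C$, traversed in a chosen direction, with its vector in $\{0,\pm1\}^E$. For $\omega\in\mathbb R^E$ write $\omega(C)=\langle\omega,C\rangle$. Call $\omega$ a **winding** if

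$$\omega(C)=0\ \text{ for every even cycle } C,\qquad \omega(C)=\pm1\ \text{ for every odd cycle } C.$$

**Theorem.** *For a signed graph $H$, the following are equivalent.*

**(a)** *$H$ has no $K_4^o$ minor and no $K_3^=$ minor.*

**(b)** *$H$ has a winding.*

**(c)** *For every psd $V\times V$ matrix $X$ there is a psd matrix $Y$ of rank at most $2$, with the same diagonal, such that $\sigma_eY_{uv}\ge\sigma_eX_{uv}$ for every edge $e=uv$.*

**(d)** *$\nu(H)\le2$.*

### Previous results

The equivalence (a)⇔(d) is the theorem of Arav, Hall, Li and van der Holst [2]. I know of two earlier proofs.

- The original proof [2] uses Gerards' decomposition theorem [6], derived from Seymour's decomposition of regular matroids. It also uses Epifanov's theorem on $\Delta Y$-reducibility of planar graphs, and it analyses how $\nu$ behaves under splits and $\Delta Y$-exchanges.
- Tanigawa [9] obtains the theorem as a corollary of a much broader study of signed psd completion. His route passes through a structural analysis of tight odd cycles, a strict complementarity theorem, and a characterization of universal rigidity. The implication (a)⇒(c) is due to him.

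The equivalence (a)⇔(b) is, in essence, Gerards' orientation theorem [7]. He derives it from Tutte's excluded-minor characterization of regular matroids.

### What is new

The contribution is the proof, which has two main parts.

1. Section 2 proves (a)⇒(b) directly, by counting dimensions in the cycle space. It uses no matroid theory, planarity or decomposition theorem.
2. Section 3 passes directly from a winding to $\nu\le2$. It uses no induction, no connectivity assumption and no matrix reductions.

These two sections are the entire proof of the hard direction. The easy direction follows from the minor-monotonicity of $\nu$ [1], which Section 4 reproves for completeness. Beyond linear algebra and elementary graph theory (Menger's theorem and ear decompositions), we use only the implicit function theorem, and only in Section 4. No result from the references is assumed.

Several ideas are borrowed. Comparing representations of two minors through a common minor is a standard device in matroid representation theory, as in [5]. Section 3 uses potentials in the way they are used to pass from orientations to homomorphisms onto odd cycles (see [6]). Its closing trace argument is Connelly's stress argument [4], whose relation to the SAP is developed in [8, 9]. Section 4 is a version of Colin de Verdière's perturbation argument [3].

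## 2. Finding a winding: (a)⇒(b)

Being a winding depends only on the values on cycles, so it is unaffected by re-signing. We may negate a winding. For any $g:V\to\mathbb R$, we may also add $g(v)-g(u)$ to its value on each edge $u\to v$. Hence **the values of a winding can be prescribed arbitrarily on a forest**.

Let $Z(H)\subseteq\mathbb R^E$ be the span of all cycles, and $Z_0(H)$ the span of the even cycles. If $H$ is connected, then $\dim Z(H)=|E|-|V|+1$.

Here *2-connected* means connected, with at least two vertices and no cut vertex. Menger's theorem gives:

> **(M)** If $u\ne v$ are vertices and $D$ is a cycle in a 2-connected graph, then there are two disjoint paths, possibly trivial, from $u$ and from $v$ to $D$, each meeting $D$ only in its last vertex.

In particular, if $D$ is odd, there are $u$–$v$ paths of both parities.

**Lemma.** *If $H$ is 2-connected, then $\dim Z_0(H)\ge\dim Z(H)-1$. If equality holds, then $H$ has a winding.*

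*Proof.* If there is no odd cycle, then $Z_0(H)=Z(H)$. Otherwise let $D$ be any odd cycle. We claim that every cycle is an integer combination of $D$ and even cycles.

Build $H$ from $D$ by adding ears. When an ear $P$ is added, (M) gives a path $Q$ in the previous graph with the same ends and the same parity. Thus $P-Q$ is an even cycle. Any new cycle, suitably directed, differs from $P-Q$ by a closed walk in the previous graph, hence by an integer combination of old cycles. This proves the claim and the inequality.

If equality holds, choose $\omega$ orthogonal to $Z_0(H)$ with $\omega(D)=1$. For any odd cycle $D'$, the claim shows that $\omega(D')$ is an integer. Applied with $D'$ in place of $D$, it shows that this integer divides $\omega(D)=1$. So $\omega$ is a winding. ∎

**Proof of (a)⇒(b).** Let $H$ be minor-minimal with no winding. We show that $H$ is $K_3^=$ or, up to re-signing, $K_4^o$.

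The graph $H$ has an odd cycle, since $\omega=0$ is not a winding. It is 2-connected, since windings of its blocks would combine. Parallel edges have different parities: otherwise delete one of two equal-parity edges, take a winding, and copy the value of the other edge. By the Lemma and minimality,

$$Z_0(H)=Z(H),\qquad Z_0(H')\ne Z(H')\ \text{ for every proper minor $H'$ with an odd cycle.}\tag{1}$$

Put $m=\dim Z(H)$.

Suppose first that $|V|\le3$, so that $H$ is a subgraph of $K_3^=$. If $H\ne K_3^=$, then for some vertex $w$ the graph $H-w$ has at most one edge, which we may re-sign to be even. Orient the edges at $w$ away from $w$. Giving odd edges the value $1$ and even edges the value $0$ then defines a winding, a contradiction. So $H=K_3^=$ in this case. From now on, assume $|V|\ge4$.

**Step 1: $H$ is 3-connected.** Otherwise $H$ is the union of edge-disjoint subgraphs $H_1,H_2$ that share exactly two vertices $u,v$, where each $H_i$ contains a further vertex and a $u$–$v$ path. Direct all $u$–$v$ paths, and the new edges introduced below, from $u$ to $v$. A cycle of $H$ either lies in one $H_i$ or has the form $P_1-P_2$, with $P_i$ a $u$–$v$ path in $H_i$.

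Suppose one side, say $H_2$, has no odd cycle. Re-sign so that all its edges are even. Then $H_1$ together with a new even edge $uv$ is a proper minor of $H$. Take a winding of this minor that vanishes on the new edge, and extend it by zero on $H_2$. This gives a winding of $H$, a contradiction.

So both sides contain odd cycles. By (M), each $H_i$ together with a new odd digon on $u,v$ is a proper minor of $H$. Take a winding $\omega_i$ of this minor, normalized to be $0$ on the new even edge and $1$ on the new odd edge. A $u$–$v$ path in $H_i$ forms an even cycle with the new edge of its own parity. Its value is therefore $0$ if it is even and $1$ if it is odd. Hence $\omega_1$ and $\omega_2$ combine to a winding of $H$, again a contradiction.

**Step 2: $H$ is simple.** Suppose $e,f$ are parallel. They form an odd digon, so no even cycle contains both. By (1),

$$Z(H)=Z_0(H)=Z_0(H-e)+Z_0(H-f).$$

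Since the digon lies in $Z_0(H)$, each of $e,f$ lies on an even cycle. Thus $H-e-f$ contains paths of both parities between their ends, and so contains an odd cycle.

By (1), each of the two summands has dimension at most $m-2$. Both contain $Z_0(H-e-f)$. The graph $H-e-f$ is 2-connected by Step 1, so this space has dimension at least $m-3$ by the Lemma. Therefore

$$m\le (m-2)+(m-2)-(m-3)=m-1,$$

a contradiction.

**Step 3: $H$ is $K_4^o$.** For an edge $e$, let $U_e$ be the span of the even cycles that do not have $e$ as a chord. Contract $e$, after re-signing if necessary. Forgetting the coordinate $e$ identifies $Z(H)$ with $Z(H/e)$. Under this identification, the cycles of $H/e$ are exactly the cycles of $H$ that do not have $e$ as a chord, with the same parities. So $U_e=Z_0(H/e)$.

The graph $H/e$ has an odd cycle, because an odd cycle with chord $e$ yields an odd cycle through $e$. Hence $\dim U_e\le m-1$ by (1).

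If $e$ and $f$ have no common end, then $H/e/f$ is 2-connected by Step 1. By the Lemma, the subspace $Z_0(H/e/f)$ of $U_e\cap U_f$ has dimension at least $m-1$. Consequently

$$U_e=U_f\qquad\text{whenever $e$ and $f$ have no common end.}\tag{2}$$

Fix an edge $e=xy$. By (1), some even cycle $C$ lies outside $U_e$. By (2), **the edge $e$ and every edge of $H-x-y$ are chords of $C$**.

In particular, every edge of $C$ meets $\{x,y\}$, so $C$ is a 4-cycle $xayb$. The graph $H-x-y$ is connected and its only possible edge is $ab$. It therefore consists of this single edge, and the underlying graph of $H$ is $K_4$.

For each $g\in\{xy,ab\}$, the cycle $C$ is the sum of the two triangles through $g$, and these have equal parity. They cannot both be even, since $C\notin U_g$. So all four triangles are odd. Re-sign to make the three edges at $x$ odd. Then the other three edges are odd too, and $H=K_4^o$. ∎

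## 3. Folding into the plane: (b)⇒(c)⇒(d)

**Proof of (b)⇒(c).** Choose a winding $\omega$ that, on a maximal spanning forest, is $0$ on even edges and $1$ on odd edges. The fundamental cycles show that every $\omega(e)$ is an integer and that $(-1)^{\omega(e)}=\sigma_e$.

Write $X_{uv}=r_ur_v\langle p_u,p_v\rangle$ with $r_v\ge0$ and unit vectors $p_v$. For an edge $e=uv$, let $\ell_e\in[0,\pi]$ be the angle between $p_u$ and $\sigma_ep_v$.

Along an odd cycle $v_0e_1v_1\cdots e_kv_k$, with $v_k=v_0$, the unit vectors $\sigma_{e_1}\cdots\sigma_{e_i}p_{v_i}$ lead from $p_{v_0}$ to $-p_{v_0}$ in steps of angle $\ell_{e_i}$. These angles sum to at least $\pi$, by the triangle inequality on the sphere. Since $\omega$ is a winding,

$$\sum_{e\in C}\ell_e\ \ge\ \pi\,|\omega(C)|\qquad\text{for every cycle }C.\tag{3}$$

Let traversing an edge $e$ cost $\ell_e+\pi\omega(e)$ forwards and $\ell_e-\pi\omega(e)$ backwards. By (3) and $\ell_e\ge0$, no closed walk has negative cost. So we may define $\theta_v$ as the minimum cost of a walk ending at $v$. For an edge $e$ oriented from $u$ to $v$, extending walks along $e$ in either direction gives

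$$|\theta_v-\theta_u-\pi\omega(e)|\le\ell_e\le\pi.$$

Taking cosines,

$$\sigma_e\cos(\theta_v-\theta_u)=\cos\big(\theta_v-\theta_u-\pi\omega(e)\big)\ \ge\ \cos\ell_e=\sigma_e\langle p_u,p_v\rangle .$$

The Gram matrix $Y$ of the plane vectors $r_v(\cos\theta_v,\sin\theta_v)$ is as required. ∎

**Proof of (c)⇒(d).** Let $A\in S(H)$ be psd with the SAP. Let $X$ be the orthogonal projection onto $\ker A$, take $Y$ from (c), and put $\Delta=Y-X$. The diagonal of $\Delta$ is zero.

If $u,v$ are joined by edges of both parities, then $\Delta_{uv}=0$. If they are joined by edges of only one sign $\sigma$, then $\sigma A_{uv}<0\le\sigma\Delta_{uv}$. So for every adjacent pair we have $A_{uv}\Delta_{uv}\le0$, with equality only if $\Delta_{uv}=0$. Since $A$ and $Y$ are psd and $AX=0$,

$$0\le\operatorname{tr}(AY)=\operatorname{tr}(A\Delta)=\sum_{u,v}A_{uv}\Delta_{uv}\le0 .$$

Hence $\Delta$ vanishes on all adjacent pairs. Also, $\operatorname{tr}(AY)=0$ forces $AY=0$, so $A\Delta=0$. The SAP now gives $\Delta=0$. Therefore $\dim\ker A=\operatorname{rank}X=\operatorname{rank}Y\le2$. ∎

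## 4. The easy direction: (d)⇒(a)

The all-ones matrix in $S(K_4^o)$ and the zero matrix in $S(K_3^=)$ are psd of nullity $3$. They have the SAP because all pairs of vertices are adjacent. It remains to prove the following known fact.

**Proposition** [1]. *If $H'$ is a minor of $H$, then $\nu(H')\le\nu(H)$.*

*Proof.* Identify symmetric matrices with quadratic forms, and put $q_e(x)=(x_u-\sigma_ex_v)^2$ for $e=uv$. Then $S(H)$ consists of the forms

$$\sum_v d_vx_v^2+\sum_e w_eq_e(x),\qquad d_v\in\mathbb R,\quad w_e>0.$$

A matrix $A\in S(H)$ has the SAP if and only if the restrictions of the forms $x_v^2$ and $q_e$ span all quadratic forms on $\ker A$. Indeed, under the trace pairing, the symmetric matrices $X$ with $AX=0$ are the dual of the space of forms on $\ker A$. Such an $X$ annihilates all $x_v^2$ and $q_e$ exactly when it vanishes on the diagonal and on adjacent pairs.

Re-signing conjugates $S(H)$ by a diagonal $\pm1$ matrix and preserves $\nu$. So we may assume that $H'$ arises by deleting a vertex set $V_0$, contracting a set $F$ of even edges, keeping an edge set $E'$, and deleting the other edges. Put

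$$B=\sum_{v\in V_0}x_v^2+\sum_{e\in F}q_e,\qquad L=\sum_{e\notin F\cup E'}q_e,\qquad M_z=\sum_{v\in V}d_vx_v^2+\sum_{e\in E'}w_eq_e,$$

where $z=(d,w)$. The space $U=\ker B$ is naturally identified with $\mathbb R^{V(H')}$.

Let $A'$ attain $\nu(H')$, and let $K\subseteq U$ be its kernel. Choose $z_0$, with all $w_e>0$, such that $M_{z_0}|_U=A'$. By the SAP of $A'$, the linear map $z\mapsto M_z|_K$ is onto the space of forms on $K$.

Let $T_s$ be the identity on $U$ and multiplication by $s$ on $U^\perp$. For $s\ne0$ and $z$ near $z_0$, define

$$A_{s,z}=M_z+s^2L+s^{-2}B\in S(H),\qquad N=T_sA_{s,z}T_s=T_s(M_z+s^2L)T_s+B.$$

The last expression is polynomial in $(s,z)$. At $(0,z_0)$ it is psd with kernel $K$. Write $N$ in blocks with respect to $K\oplus K^\perp$. Near $(0,z_0)$, the block $N_{22}$ is positive definite, so the Schur complement

$$\Phi(s,z)=N_{11}-N_{12}N_{22}^{-1}N_{21}$$

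is smooth. At $(0,z_0)$, both $N_{11}$ and $N_{12}$ vanish. Hence $\Phi(0,z_0)=0$, and the derivative of $\Phi$ in $z$ at this point is the surjection $z\mapsto M_z|_K$. The implicit function theorem gives $z(s)\to z_0$ with $\Phi(s,z(s))=0$.

For small $s\neq0$, the matrix $A_{s,z(s)}$ is therefore psd, and its kernel is the image of the injection

$$J_s:K\to\mathbb R^V,\qquad J_sx=T_s\big(x-N_{22}^{-1}N_{21}x\big).$$

As $s\to0$, the map $J_s$ tends to the inclusion of $K$. Surjectivity is an open condition, so $z\mapsto M_z\circ J_s$ is still onto the forms on $K$ for small $s$. Thus $A_{s,z(s)}$ has the SAP, and its nullity is $\dim K=\nu(H')$. ∎

This completes the proof of the Theorem.
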